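\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Monodromy manifolds of $q$-isomonodromy systems]{Monodromy manifolds of $q$-isomonodromy systems: Fano compactifications in every rank}
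\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the monodromy manifolds of regular linear $q$-difference systems of arbitrary rank and degree with generic exponents, among them those of the $q$-Garnier systems in any number of variables. Each one is shown to be the complement of an anticanonical divisor in an explicit rational Gorenstein Fano variety, and the resulting pair is log canonical. The same proof applies to character varieties of the three-holed sphere in every rank.
\end{abstract}
\subjclass[2020]{39A13, 34M56, 14J45, 14D20}
\keywords{$q$-Garnier system; Lax pair; connection matrix; Fano variety; log Calabi--Yau pair}
\maketitle

\section{Introduction}
Our aim is to identify the algebraic varieties that parametrize the solutions of higher-order $q$-Painlev\'e systems. In order two, the known monodromy manifolds are affine del Pezzo surfaces. They are cubic surfaces for the differential Painlev\'e equations \cite{PS} and a Segre surface for $q$-P$_{\rm VI}$ \cite{JR6,JMR}. Roffelsen and Stokes \cite[\S6]{RoS} recently expressed the expectation that Fano varieties take over this role in higher order. We know of no $q$-difference system of order greater than two for which this has been established.

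We prove it here for the deformations of $N\times N$ systems of any degree $m$ that are regular at $0$ and $\infty$ and have generic exponents. The Fano variety is a linear section of a toric variety, so its invariants can be computed. The first cases are the following.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
$(N,m)$&Dimension&Ambient space&Anticanonical degree\\
\hline
$(2,2)$: $q$-P$_{\rm VI}$&$2$&$\PP^4$&$4$\rule[-.5em]{0em}{1.6em}\\
$(2,3)$&$4$&$\PP^{12}$&$36$\\
$(2,m)$: $q$-Garnier&$2m-2$&$\PP^{2m^2-2m}$&$\binom{2m-2}{m-1}^2$\rule[-.6em]{0em}{1.8em}\\
$(3,1)$&$2$&$\PP^3$&$3$\\
$(4,1)$&$6$&$\PP^{20}$&$352$\\
\hline
\end{tabular}
\end{center}

The lattice of \S\S\ref{sec:lattice}--\ref{sec:lax} is modelled on the construction of Lax pairs by Joshi and Nakazono \cite{JN}. They single out one direction of a consistent hypercube lattice as virtual, and the equations in that direction become linear. A periodic reduction of the lattice then gives one factorized spectral problem for all the flows. Here a connection matrix generates such a reduced lattice, and the vertices of the lattice supply charts that cover the monodromy manifold. The equation of the manifold is linear in each row of the connection matrix. Eliminating the rows one at a time shows that the volume form has only logarithmic poles. This fact controls the singularities of the compactification.

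\subsection{The $q$-isomonodromy systems}
Fix $q$ with $0<|q|<1$ and integers $N\ge2$, $m\ge1$. Put
\[
 n=mN,\qquad g=\tfrac12(N-1)(n-2),
\]
and assume $g\ge1$. The linear problem is
\begin{equation}\label{eq:lin}
 Y(qx)=A(x)Y(x),\qquad A(x)=A_0+A_1x+\dots+A_mx^m,
\end{equation}
where the $N\times N$ matrix $A$ satisfies
\begin{equation}\label{eq:data}
 A_0\sim\Theta=\diag(\theta_i),\qquad A_m=K=\diag(\kappa_j),\qquad
 \det A=\det K\prod_{s=1}^n(x-a_s).
\end{equation}
Here $\sim$ denotes conjugacy. The parameters are non-zero and obey the Fuchs relation $\prod\theta_i=\prod\kappa_j\prod(-a_s)$. We assume the following throughout.
\begin{itemize}
\item[(G1)] None of $\theta_i/\theta_j$, $\kappa_i/\kappa_j$, $a_i/a_j$ with $i\ne j$ lies in $q^\Z$.
\item[(G2)] If $0<k<N$, $|I|=|J|=k$ and $|S|=km$, then
\[
 \prod_{i\in I}\theta_i\notin q^\Z\prod_{j\in J}\kappa_j\prod_{s\in S}(-a_s).
\]
\end{itemize}

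For $\nu=(u,v,l)$ in the lattice $\cL=\Z^N\times\Z^N\times\Z^n$, set
\[
 \deg\nu=\sum u_i-\sum v_j-\sum l_s,
\]
and let $\cL_0$ be the sublattice of degree zero. Let $T$ be the diagonal torus of $\mathrm{GL}_N(\C)$. For $\nu\in\cL_0$, let $\cU_\nu$ be the variety of matrices \eqref{eq:data} with parameters $(q^{u_i}\theta_i,q^{v_j}\kappa_j,q^{l_s}a_s)$, modulo conjugation by $T$. Gauge equivalence,
\begin{equation}\label{eq:lax}
 A'(x)L(x)=L(qx)A(x),\qquad L\in\mathrm{GL}_N(\C(x)),
\end{equation}
defines birational maps $\cU_\nu\dashrightarrow\cU_{\nu'}$. These maps form the \emph{$q$-isomonodromy system}, which has order $2g$. For $N=2$ it is the $q$-Garnier system \cite{Sak}, and for $N=m=2$ it contains $q$-P$_{\rm VI}$ \cite{JS}.

The \emph{space of initial values} $\cU$ is the union of all the $\cU_\nu$, with gauge equivalent points identified. Its points are the solutions of the system, including those that pass through singularities.

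\subsection{Main results}
Write $x^u=\diag(x^{u_i})$, and let $A$ represent a point of $\cU_\nu$. By (G1) and \cite{Car,Bir}, there are invertible holomorphic germs $Y_0$ at $0$ and $Y_\infty$ at $\infty$ such that
\begin{equation}\label{eq:Y}
 Y_0(qx)\,q^u\Theta=A(x)Y_0(x),\qquad Y_\infty(qx)\,x^mq^vK=A(x)Y_\infty(x).
\end{equation}
Each is unique up to a right factor in $T$, and can locally be chosen holomorphic in $A$. The \emph{connection matrix} is $C=x^{-u}Y_0^{-1}Y_\infty x^v$. It belongs to the $mN^2$-dimensional space
\[
 H=\{C\text{ holomorphic on }\C^*\mid C(qx)=x^{-m}\Theta\,C(x)K^{-1}\}.
\]
Its determinant is a non-zero multiple of
\[
 \Delta(x)=\prod_{s=1}^n(x/a_s;q)_\infty(qa_s/x;q)_\infty.
\]
Define a cone $X$ and a function $t$ on it by
\begin{equation}\label{eq:X}
 X=\{C\in H\mid\det C\in\C\Delta\},\qquad\det C=t\Delta.
\end{equation}
The group $T\times T$ acts on $X$ by $C\mapsto\tau C\tau'^{-1}$. The \emph{monodromy manifold} is
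\[
 \cM=\{C\in X\mid t\ne0\}/(T\times T).
\]
Let $R_k$ be the space of polynomial functions on $X$ that transform by the character $(\det\tau/\det\tau')^k$. Put
\begin{equation}\label{eq:Z}
 R=\bigoplus_{k\ge0}R_k,\qquad Z=\Proj R,\qquad B=\{t=0\}\subset Z.
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\rm(G1)} and {\rm(G2)}.
\begin{itemize}
\item[(i)] $\cM=Z\setminus B$ is a smooth connected affine variety of dimension $2g$. The connection matrix defines a biholomorphism $\cU\to\cM$.
\item[(ii)] $Z$ is a normal rational projective variety with Gorenstein canonical singularities, and $-K_Z$ is very ample. The divisor $B$ is reduced and anticanonical, and the pair $(Z,B)$ is log canonical.
\item[(iii)] The anticanonical ring of $Z$ is $R$. It embeds $Z$ as a linear section of codimension $n-1$ of a toric variety in $\PP^{N!\,m^N-1}$, and
\begin{equation}\label{eq:hilb}
 \sum_{k\ge0}h^0(Z,-kK_Z)z^k=(1-z)^{n-1}\sum_{k\ge0}z^k\sum_{e}\prod_{i,j=1}^N\binom{e_{ij}+m-1}{m-1}.
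\end{equation}
Here $e$ runs over the non-negative integer $N\times N$ matrices whose row and column sums all equal $k$.
\item[(iv)] No Zariski open subset of $\cM$ is an algebraic torus.
\end{itemize}
\end{theorem}

Replacing the elliptic curve $\C^*/q^\Z$ by a nodal cubic gives a result for Fuchsian differential systems with three poles.

\begin{theorem}\label{thm:pants}
Let $N\ge3$. Take three conjugacy classes in $\mathrm{GL}_N(\C)$, each with $N$ distinct eigenvalues, whose determinants have product $1$. Suppose that for $0<k<N$ no choice of $k$ eigenvalues from each class has product $1$. Then the variety of triples $(M_1,M_2,M_3)$ in these classes with $M_1M_2M_3=I$, modulo conjugation, is $Z\setminus B$ for a pair $(Z,B)$ with properties {\rm(ii)} and {\rm(iii)} for $m=1$.
\end{theorem}

The proofs of both theorems are completed in \S\ref{sec:proofs}.

\begin{remark}
For $N=2$, the tensors $C_{11}\otimes C_{22}$ and $C_{12}\otimes C_{21}$ are $m\times m$ matrices of rank at most one. Hence $Z$ is a linear section of the join of two Segre varieties $\PP^{m-1}\times\PP^{m-1}$. For $m=2$ this is the Segre surface of \cite{JR6}. For $m=1$ the toric variety is that of the polytope of doubly stochastic matrices. The degree of $Z$ is then the normalized volume of this polytope, which is $3$, $352$, $4718075$ for $N=3,4,5$ \cite{CR}.
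\end{remark}

\subsection{Background}
Birkhoff \cite{Bir} showed that a regular $q$-difference system can be recovered from its connection matrix, and Sauloy \cite{Sau} recast this theory in terms of bundles on $\C^*/q^\Z$. Lattices of isomonodromic transformations and their factorized Lax matrices were studied by Borodin \cite{Bor} and by Ormerod and Rains \cite{OR}. Moduli spaces of difference equations are treated in general in \cite{Rai}. The bijection in part (i) of Theorem \ref{thm:main} belongs to this classical circle of ideas. We prove it in order to show that $\cM$ has neither missing nor superfluous points. The new content lies in parts (ii)--(iv) for $g\ge2$.

The description of monodromy data as a torus quotient of a space of theta matrices is due to Ohyama, Ramis and Sauloy \cite{ORS,RaS}. Joshi and Roffelsen found the monodromy surfaces of a $q$-P$_{\rm IV}$ equation \cite{JR4} and of $q$-P$_{\rm VI}$ \cite{JR6}. The completion of the latter, with an elliptic curve at infinity, is analysed in \cite{JMR}. Monodromy and isomonodromy for $m=1$ in arbitrary rank are studied in \cite{LTX}.

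Character varieties are expected to be log Calabi--Yau; see \cite{Sim}. Whang \cite{Wha} proved this for $\mathrm{SL}_2$ and surfaces with boundary by constructing a Gorenstein graded ring, and \S\ref{sec:fano} follows that general plan. For $N=3$, the variety in Theorem \ref{thm:pants} is a known cubic surface \cite{Law,EOR}. It is the monodromy manifold of a difference Painlev\'e equation \cite{MNR}. What the theorem adds is an explicit Fano model for every $N$.

The coordinates used in \S\ref{sec:vol} are the zeros of nested minors together with conjugate variables. They are of the Gelfand--Tsetlin type familiar from monopole and zastava spaces \cite{GKLO,FMP}. We derive the Jacobian formula that we need directly.

\subsection{Plan of the paper}
In \S\S\ref{sec:lattice}--\ref{sec:lax} we attach a lattice of vector bundles to a connection matrix and recover the Lax pairs from its periodic reduction. The volume form is computed in \S\ref{sec:vol}, the compactification is studied in \S\ref{sec:fano}, and the theorems are deduced in \S\ref{sec:proofs}. We close in \S\ref{sec:end} with the cases that remain open.

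\section{The monodromy manifolds of the $q$-isomonodromy systems}

\subsection{The bundles on the lattice $\cL$}\label{sec:lattice}
In this subsection we place a vector bundle on $\PP^1$ at each vertex of $\cL$.

Fix $C\in X$ with $t\ne0$. Its determinant has simple zeros at the points $a_sq^k$, $k\in\Z$, and no others. For $\nu=(u,v,l)$, let $V_\nu$ be the sheaf of column vectors with the following stalks:
\begin{equation}\label{eq:V}
 V_{\nu,x}=\begin{cases}
 x^{-u}\cO^N&\text{at }x=0,\\
 Cx^{-v}\cO^N&\text{at }x=\infty,\\
 C\,\cO^N&\text{at }x=a_sq^k,\ k\le l_s,\\
 \cO^N&\text{at all other points.}
 \end{cases}
\end{equation}
The columns of $x^{-u}$ form a frame on a neighbourhood of $0$, and those of $Cx^{-v}$ form a frame on a neighbourhood of $\infty$. So $V_\nu$ is a holomorphic vector bundle on $\PP^1$, and it depends holomorphically on $C$.

The bundles at the two ends of an edge of $\cL$ differ by a modification of length one at a single point. The function $\prod_s(x/a_s;q)_\infty$ is a nowhere vanishing section of $\det V_0$. It follows that $\deg V_\nu=\deg\nu$.

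\begin{lemma}\label{lem:cover}
There is a vertex $\nu\in\cL_0$ at which $V_\nu$ is trivial.
\end{lemma}

\begin{proof}
Start from $V=V_0$ and vary only $v$. Raising $v_j$ by one replaces $V$ by the subsheaf of sections whose $j$th component vanishes at $\infty$.

Suppose $h^0(V(-1))>0$. After multiplying a non-zero section of $V(-1)$ by a power of $x$, we may assume that it does not vanish at $\infty$. Raising a suitable $v_j$ then lowers $h^0(V(-1))$ by one. Repeating this, we reach $h^0(V(-1))=0$.

Next apply the same argument to $V^*$. Lowering a suitable $v_j$ reduces $h^1(V(-1))=h^0(V^*(-1))$ by one. This step raises $\chi(V(-1))$ by one, so it preserves $h^0(V(-1))=0$. In the end $h^0(V(-1))=h^1(V(-1))=0$, which means that $V$ is trivial. In particular the final vertex has degree zero.
\end{proof}

\subsection{Periodic reduction and the Lax pairs}\label{sec:lax}
We now recover the linear problem \eqref{eq:lin} from the lattice. If $V_\nu$ is trivial, let $F_\nu$ be a matrix whose columns form a global frame, and put
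\begin{equation}\label{eq:A}
 A_\nu(x)=F_\nu(qx)^{-1}\Theta F_\nu(x).
\end{equation}

\begin{proposition}\label{prop:charts}
Let $\nu,\nu'\in\cL_0$.
\begin{itemize}
\item[(a)] The connection matrix gives a bijection from $\cU_\nu$ onto the set of points of $\cM$ at which $V_\nu$ is trivial. Its inverse is \eqref{eq:A}.
\item[(b)] Points of $\cU_\nu$ and $\cU_{\nu'}$ are gauge equivalent if and only if they have the same image in $\cM$.
\item[(c)] $\cU_\nu$ is not empty.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $A$ represent a point of $\cU_\nu$. Equations \eqref{eq:Y} continue $Y_0^{-1}$ holomorphically to $\C$, and its determinant has simple zeros exactly at $a_sq^k$, $k\le l_s$. They continue $Y_\infty$ holomorphically to $\PP^1\setminus\{0\}$, and its determinant has simple zeros exactly at $a_sq^k$, $k>l_s$. Hence
\[
 F_\nu=x^{-u}Y_0^{-1}=Cx^{-v}Y_\infty^{-1}
\]
is a global frame of $V_\nu$, and \eqref{eq:A} returns $A$.

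Conversely, let $F_\nu$ be a global frame, and define $Y_0=F_\nu^{-1}x^{-u}$ and $Y_\infty=F_\nu^{-1}Cx^{-v}$. These are invertible holomorphic germs that satisfy \eqref{eq:Y} with $A=A_\nu$. Multiplication by $\Theta$ maps the stalk of $V_\nu$ at $x\in\C^*$ into the stalk at $qx$. This map is bijective except at $x=a_sq^{l_s}$, where its cokernel has length one. Therefore $A_\nu$ is a polynomial of degree $m$ with the required determinant and exponents.

A change of frame conjugates $A_\nu$ by a constant matrix, and we use this freedom to make the leading coefficient equal to $q^vK$. Replacing $C$ by $\tau C\tau'^{-1}$ replaces $F_\nu$ by $\tau F_\nu$ and leaves $A_\nu$ unchanged.

(b) If the connection matrices agree, then
\begin{equation}\label{eq:L}
 L_{\nu'\nu}=F_{\nu'}^{-1}F_\nu
\end{equation}
is meromorphic on $\PP^1$. It is therefore rational, and it satisfies \eqref{eq:lax}.

Conversely, suppose that \eqref{eq:lax} holds. Let $F,F'$ be the two frames and $C,C'$ the two connection matrices. The matrix $\Phi=F'LF^{-1}$ is meromorphic at $0$ and satisfies $\Phi(qx)=\Theta\Phi(x)\Theta^{-1}$. By (G1), its Laurent series reduces to a constant diagonal matrix. Similarly, $C'^{-1}\Phi C$ is meromorphic at $\infty$ and satisfies the same equation with $K$ in place of $\Theta$. So it is also constant and diagonal.

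(c) The hypotheses are invariant under $\cL_0$, so we may take $\nu=0$. Divide $a_{N+1},\dots,a_n$ into $N$ groups of size $m-1$. Let $p_j(x)=\prod(1-x/a_s)$ be the product over the $j$th group, and let $\delta_j$ be its leading coefficient.

Sourour's theorem \cite{Sou} says that a non-scalar invertible matrix is a product of two matrices with any prescribed eigenvalues compatible with its determinant. Thus a conjugate of $\Theta$ can be written as $UW$, where $U$ is upper triangular with diagonal entries $\kappa_j/\delta_j$, and $W$ has eigenvalues $-a_1,\dots,-a_N$. A constant conjugate of $U(W+xI)\diag(p_j(x))$ satisfies \eqref{eq:data}.
\end{proof}

The matrices \eqref{eq:L} satisfy $L_{\nu''\nu'}L_{\nu'\nu}=L_{\nu''\nu}$, so they are consistent around every face of the lattice. The functional equation of $C$ imposes a periodic reduction. Indeed, set
\[
 \varpi=(0,\dots,0;\ m,\dots,m;\ -1,\dots,-1)\in\cL_0.
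\]
By \eqref{eq:V}, the matrix $\Theta^{-1}F_\nu(qx)$ is a frame of $V_{\nu+\varpi}$. With this choice of frame, $A_\nu=L_{\nu+\varpi,\nu}$.

Go from $\nu=\nu_0$ to $\nu+\varpi=\nu_n$ in $n$ steps, each of which raises one $v_j$ and lowers one $l_s$. If the bundles along the path are trivial, then
\[
 A_\nu=L_{\nu_n\nu_{n-1}}\cdots L_{\nu_1\nu_0}.
\]
Each factor is linear in $x$, and its determinant has a single zero. This is the analogue of the factorized spectral problem of \cite{JN}, and \eqref{eq:L} gives its deformation matrices.

Finally, the transition maps are algebraic. Multiplication by $F_\nu^{-1}$ turns $V_{\nu'}$ into a modification of the trivial bundle at finitely many points. At a point of $\C^*$, the new stalk is spanned by a finite product of matrices $A(q^kx)^{\pm1}$. At $0$ and $\infty$ it is spanned by $Y_0x^{u-u'}$ and $Y_\infty x^{v-v'}$. These two stalks depend on only finitely many Taylor coefficients, which are found from $A$ by linear algebra. So $V_{\nu'}$ varies algebraically with $A$. It is trivial on a Zariski open subset of $\cU_\nu$, and on that subset the map to $\cU_{\nu'}$ is a morphism.

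\subsection{Elimination of the rows and the volume form}\label{sec:vol}
In this subsection and the next we use a setting that covers both theorems.

Let $\Gamma$ be an elliptic curve or an irreducible nodal cubic. Let $dz$ be an invariant differential on its smooth locus; it generates the dualizing sheaf. Take line bundles $P_1,\dots,P_N$ of degree $m$ and $Q_1,\dots,Q_N$ of degree $0$. Put
\[
 \cP=\bigoplus P_i,\qquad\cQ=\bigoplus Q_j,\qquad H=\Hom(\cQ,\cP),\qquad\Lambda=\det\cP\otimes\det\cQ^{-1}.
\]
Let $\Delta\in H^0(\Lambda)$ have $n$ simple zeros $a_1,\dots,a_n$ in the smooth locus. We assume:
\begin{itemize}
\item[(H1)] The $P_i$ are pairwise non-isomorphic, and so are the $Q_j$.
\item[(H2)] If $0<k<N$, $|I|=|J|=k$ and $|S|=km$, then
\[
 \bigotimes_{i\in I}P_i\otimes\bigotimes_{j\in J}Q_j^{-1}\not\cong\cO\Bigl(\sum_{s\in S}a_s\Bigr).
\]
\end{itemize}
Define $X$, $t$, $\cM$, $R$, $Z$ and $B$ as in \eqref{eq:X}--\eqref{eq:Z}.

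A non-zero rational form of top degree is called \emph{logarithmic} if it has order at least $-1$ along every prime divisor on every normal birational model. We use two facts.
\begin{itemize}
\item[(L1)] A form is logarithmic if its pull-back to a generically finite cover is logarithmic. This holds because $\ord+1$ is multiplied by the ramification index.
\item[(L2)] A non-zero product of top degree of forms $d\log f$ and pull-backs of $dz$ is logarithmic. Indeed, at the generic point of a divisor $\{w=0\}$, each factor is a regular form plus a constant multiple of $dw/w$.
\end{itemize}
If $C$ is a variable in a vector space, $[C]$ denotes a fixed translation-invariant volume form on that space. Let $H'$ be the space of the first $N-1$ rows of elements of $H$.

\begin{proposition}\label{prop:vol}
Assume {\rm(H1)}. For general values of the first $N-1$ rows, the map from the last row to $\det C\in H^0(\Lambda)$ is a linear isomorphism. Moreover,
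\begin{equation}\label{eq:vol}
 [C]=\eta\wedge[\det C]
\end{equation}
for a rational form $\eta$ of top degree on $H'$. On a generically finite cover of $H'$, the form $\eta$ is a non-zero constant times a product of $g$ pull-backs of $dz$ and $g+2N-2$ forms $d\log f$.
\end{proposition}

\begin{proof}
Let $\cP_k$ and $\cQ_k$ be the sums of the first $k$ summands. Let $C_k\in H_k=\Hom(\cQ_k,\cP_k)$ be the upper left block of $C$, and put $D_k=\det C_k\in H^0(\Lambda_k)$, where $\deg\Lambda_k=km$. We show by induction that $C_k\mapsto D_k$ is dominant and that $[C_k]=\eta_k\wedge[D_k]$, with $\eta_k$ a product of the stated kind. For $k=1$ we take $\eta_1=1$.

\emph{Step 1: the new row enters linearly.} Put $r=km$ and write
\[
 C_{k+1}=\begin{pmatrix}C_k&b\\c&y\end{pmatrix},\qquad
 D_{k+1}=yD_k-c\,(\adj C_k)\,b.
\]
By induction, for general $C_k$ the section $D_k$ has $r$ simple zeros $z_1,\dots,z_r$ in the smooth locus. We pass to the cover on which these zeros are ordered, and trivialize the line bundles near them.

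The matrix $\adj C_k(z_j)$ has rank one, so it is the product $\xi_j\zeta_j$ of a column and a row. Define
\[
 \beta_j=\zeta_jb(z_j),\qquad\gamma_j=c(z_j)\xi_j.
\]
Then
\begin{equation}\label{eq:bg}
 D_{k+1}(z_j)=-\beta_j\gamma_j.
\end{equation}
The map $b\mapsto(\beta_j)$ is the map on global sections induced by the exact sequence
\[
 0\to\cQ_k\otimes Q_{k+1}^{-1}\xrightarrow{\ C_k\ }\cP_k\otimes Q_{k+1}^{-1}\to\bigoplus_j\C_{z_j}\to0.
\]
By (H1), the first term is a sum of non-trivial line bundles of degree zero, so it has no cohomology. Hence $b\mapsto(\beta_j)$ is an isomorphism. The transposed argument shows that $c\mapsto(\gamma_j)$ is an isomorphism. Denote the determinants of these two maps by $\det\beta$ and $\det\gamma$.

Evaluation at the $z_j$ gives two more exact sequences:
\begin{gather}
 0\to H^0(P_{k+1}\otimes Q_{k+1}^{-1})\xrightarrow{\ D_k\ }H^0(\Lambda_{k+1})\to\C^r\to0,\label{eq:s1}\\
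 0\to\C\xrightarrow{\ D_k\ }H^0(\Lambda_k)\to\C^r\to\C\to0.\label{eq:s2}
\end{gather}
The last map in \eqref{eq:s2} is $(\phi_j)\mapsto\sum_j\phi_j/D_k'(z_j)$, where the prime denotes $d/dz$. Let $e$ and $e_0$ be the determinants of \eqref{eq:s1} and \eqref{eq:s2}, normalized so that each is proportional to the volume form on $\C^r$.

Suppose that no $\beta_j$ vanishes. Then \eqref{eq:bg} and \eqref{eq:s1} show that $(c,y)\mapsto D_{k+1}$ is a linear isomorphism. This gives dominance at the next step. For $k=N-1$ it also gives the first assertion of the proposition. For fixed $C_k$, the same equations yield
\begin{equation}\label{eq:j1}
 [b]\wedge[c]\wedge[y]=\pm\frac{e}{\det\beta\,\det\gamma}\bigwedge_{j=1}^rd\log\beta_j\wedge[D_{k+1}].
\end{equation}

A variation $\delta D_k$ moves the zeros by $\delta z_j=-\delta D_k(z_j)/D_k'(z_j)$. Let $\sigma$ be the value of $D_k$ at a fixed general point. Then \eqref{eq:s2} gives
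\begin{equation}\label{eq:j2}
 [D_k]=\pm\frac{\prod_jD_k'(z_j)}{e_0}\;d\log\sigma\wedge dz_1\wedge\dots\wedge dz_{r-1}.
\end{equation}
Combining \eqref{eq:j1} and \eqref{eq:j2}, we obtain $[C_{k+1}]=\eta_{k+1}\wedge[D_{k+1}]$ with
\begin{equation}\label{eq:eta}
 \eta_{k+1}=\pm\rho^{-1}\,\eta_k\wedge d\log\sigma\wedge\bigwedge_{j=1}^{r-1}dz_j\wedge\bigwedge_{j=1}^rd\log\beta_j,
 \qquad
 \rho=\frac{\det\beta\,\det\gamma}{\prod_jD_k'(z_j)}\cdot\frac{e_0}{e}.
\end{equation}

\emph{Step 2: $\rho$ is constant.} The quantity $\rho$ does not depend on the order of the zeros, on the trivializations, or on the factorizations $\xi_j\zeta_j$. So it is a non-zero rational function on $H_k$.

Under $C_k\mapsto\lambda C_k$, the four quantities $\det\beta\det\gamma$, $\prod D_k'(z_j)$, $e$ and $e_0$ are multiplied by $\lambda^{(k-1)r}$, $\lambda^{kr}$, $\lambda^{-km}$ and $1$, respectively. Since $r=km$, the function $\rho$ is homogeneous of degree zero. If $r=1$, then $H_k$ is a line and we are done. Assume $r\ge2$.

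We claim that $\rho$ is holomorphic near every $C_k$ with $D_k\not\equiv0$. Trivialize the line bundles on a small neighbourhood $\mathcal N\subset\Gamma$ of the zeros of this $D_k$. The bilinear form
\[
 \langle c,b\rangle=\frac1{2\pi\mathrm i}\oint_{\partial\mathcal N}c\,C_k^{-1}b\,dz
\]
depends holomorphically on $C_k$. When the zeros are simple and lie in the smooth locus, it equals $\sum_j\gamma_j\beta_j/D_k'(z_j)$. (If $\mathcal N$ contains the node, the residues on its two branches cancel.) The determinant of this form is the first factor of $\rho$, which is therefore holomorphic.

For the second factor, let $W$ be the zero scheme of $D_k$. As $C_k$ varies, the spaces $H^0(\cO_W)$ form a holomorphic vector bundle of rank $r$. Replace $\C^r$ by $H^0(\cO_W)$ in \eqref{eq:s1} and \eqref{eq:s2}, and read the last term of \eqref{eq:s2} as $H^1(\cO_\Gamma)$. Both sequences are then exact whether or not the zeros are simple. In a holomorphic frame of $H^0(\cO_W)$ their determinants are holomorphic and non-zero. Passing to the values at the $z_j$ multiplies the two determinants by the same factor. Hence $e_0/e$ is holomorphic, and the claim follows.

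It remains to see that the locus $D_k\equiv0$ has codimension at least two. For general $p\in\Gamma$, evaluation at $p$ maps $H_k$ onto the space of $k\times k$ matrices. Hence $D_k(p)$ is an irreducible polynomial on $H_k$. Since $r\ge2$ and $C_k\mapsto D_k$ is dominant, two general points give non-proportional polynomials. Their common zero set has codimension two and contains the locus in question.

Thus $\rho$ is a polynomial of degree zero, that is, a constant.

\emph{Step 3: counting the factors.} Put $\eta=\eta_N$. By \eqref{eq:eta} it involves only the first $N-1$ rows. It has $\sum_{k<N}(km-1)=g$ factors $dz_j$ and $\sum_{k<N}(km+1)=g+2N-2$ factors of the form $d\log f$.
\end{proof}

\subsection{The Fano compactification}\label{sec:fano}
Here we deduce the geometry of $(Z,B)$ from Proposition \ref{prop:vol}, assuming (H1) and (H2).

Choose a basis $\ell_1,\dots,\ell_n$ of $H^0(\Lambda)^*$ with $\ell_i(\Delta)=0$ for $i<n$ and $\ell_n(\Delta)=1$. Put $f_i=\ell_i(\det C)$. We give $X$ the scheme structure defined by $f_1,\dots,f_{n-1}$, so that $t=f_n$ on $X$. Write $X_0$ and $X_1$ for the subschemes $t=0$ and $t=1$.

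\begin{lemma}\label{lem:smooth}
Let $C\in X\setminus X_0$.
\begin{itemize}
\item[(a)] If $\tau C=C\tau'$ for constant diagonal matrices $\tau,\tau'$, then $\tau=\tau'$ is scalar.
\item[(b)] The map $\det\colon H\to H^0(\Lambda)$ is a submersion at $C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $C_{ij}=0$ unless $\tau_i=\tau'_j$. Grouping rows and columns by these values makes $C$ block diagonal. The blocks are square because $\det C\not\equiv0$. The determinant of a proper block would divide $\Delta$, which contradicts (H2).

(b) The differential is $\delta C\mapsto t\Delta\tr(C^{-1}\delta C)$, and its image contains $\Delta$. Every linear functional on $H^0(\Lambda)$ that annihilates $\Delta$ has the form
\[
 \phi\mapsto\sum_s\lambda_s\Res_{a_s}(\phi/\Delta)\,dz.
\]
Suppose that such a functional annihilates the image. Then
\[
 \sum_s\lambda_s\Res_{a_s}\tr(C^{-1}\delta C)\,dz=0\qquad\text{for all }\delta C\in H.
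\]
By Serre duality, there is a meromorphic map $\Psi\colon\cP\to\cQ$, regular away from the $a_s$, such that $\Psi-\lambda_sC^{-1}$ is regular at each $a_s$.

The products $\tau=C\Psi$ and $\tau'=\Psi C$ are regular endomorphisms of $\cP$ and $\cQ$. By (H1) they are constant and diagonal. Since $\tau C=C\tau'$, part (a) shows that $\Psi$ is a scalar multiple of $C^{-1}$. So all the $\lambda_s$ are equal, and the functional is zero by the residue theorem.
\end{proof}

\begin{lemma}\label{lem:normal}
The sequence $f_1,\dots,f_n$ is regular, $X_0$ is reduced, and $X$ is normal and irreducible.
\end{lemma}

\begin{proof}
Proposition \ref{prop:vol} gives
\[
 \frac{[C]}{f_1\cdots f_n}=\text{const}\cdot\eta\wedge d\log f_1\wedge\dots\wedge d\log f_n.
\]
By (L1) and (L2), this form is logarithmic.

Let $W$ be a component of $X_0$, of codimension $r\le n$ in $H$. Along the exceptional divisor of the blow-up of $W$, the form has order at most $r-1-n$. Therefore $r=n$, and the sequence is regular.

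Suppose that $X_0$ is not reduced at the generic point of $W$. Then there are local parameters $w_1,\dots,w_n$ at that point such that every $f_i$ lies in the ideal $(w_1,\dots,w_{n-1},w_n^2)$. Take the weighted blow-up with weights $(2,\dots,2,1)$. Along its exceptional divisor, $[C]$ has order $2n-2$ and each $f_i$ has order at least $2$. The form then has order at most $-2$, a contradiction. So $X_0$ is generically reduced. Being a complete intersection, it is reduced.

The complete intersection $X$ is smooth away from $X_0$ by Lemma \ref{lem:smooth}. It is also smooth at the generic points of its reduced Cartier divisor $X_0$. By Serre's criterion it is normal. As a cone it is connected, and hence irreducible.
\end{proof}

\begin{proposition}\label{prop:fano}
The variety $\cM=Z\setminus B$ is smooth, connected and affine of dimension $2g$. Statements {\rm(ii)} and {\rm(iii)} of Theorem \ref{thm:main} hold for $(Z,B)$.
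\end{proposition}

\begin{proof}
Let $G=\{(\tau,\tau')\in T\times T\mid\det\tau=\det\tau'\}$, and let $\bar G$ be its quotient by the scalar pairs $(\lambda I,\lambda I)$. Then $\bar G$ is a torus of dimension $2N-2$, and $R=\C[X]^G$.

\emph{The open part.} By Lemma \ref{lem:smooth}, $\bar G$ acts freely on the smooth variety $X\setminus X_0$. The function $t$ is invariant, and all orbits in a level set $t=\text{const}\ne0$ have the same dimension. Hence these orbits are closed in $H$. By Luna's slice theorem \cite{Lun}, the quotient maps of $H$ and of $X$ are principal $\bar G$-bundles near these orbits. Thus
\[
 Z\setminus B=X_1/\bar G=\cM
\]
is smooth and affine, of dimension $mN^2-n-(2N-2)=2g$. By Lemma \ref{lem:normal}, $R$ is a normal domain and $R/(t)=\C[X_0]^G$ is reduced. So $Z$ is a normal variety and $B$ is reduced.

\emph{The toric ring.} Choose a basis in each of the $N^2$ spaces $H^0(P_i\otimes Q_j^{-1})$. This gives $mN^2$ coordinates on $H$. For a monomial in these coordinates, let $e_{ij}$ be its degree in the entry $C_{ij}$.

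The ring $S=\C[H]^G$ is spanned by the monomials for which all row and column sums of $(e_{ij})$ are equal. We grade $S$ by this common sum. By the Birkhoff--K\"onig theorem, such a matrix is a sum of permutation matrices. Hence $S$ is generated by its $N!\,m^N$ monomials of degree one. Its Hilbert series is the double sum in \eqref{eq:hilb}.

A normal semigroup ring is Cohen--Macaulay, and its canonical module is spanned by the interior monomials times the invariant volume form of the torus \cite[Theorem 6.3.5]{BH}. For $S$, the interior monomials are the multiples of the product of all the coordinates, and this product has degree $mN=n$. So the canonical module of $S$ is free on a generator of degree $n$. This generator is $\iota[C]$, where $\iota$ denotes contraction with a basis of the Lie algebra of $\bar G$.

\emph{Adjunction.} The $f_i$ are invariants of degree one, and taking $G$-invariants is exact. Therefore $f_1,\dots,f_{n-1}$ is a regular sequence in $S$, with quotient $R$. It follows that $R$ is Gorenstein and generated in degree one, and that its Hilbert series is the right-hand side of \eqref{eq:hilb}. Its canonical module is generated by the residue
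\[
 \omega=\iota[C]/(df_1\wedge\dots\wedge df_{n-1}),
\]
which has degree $n-(n-1)=1$.

Hence $Z$ is Gorenstein with $\cO_Z(-K_Z)\cong\cO_Z(1)$, and $B$ is anticanonical. Since $R$ is Cohen--Macaulay of dimension at least three, $R_k=H^0(Z,\cO_Z(k))$ for all $k\ge0$. This proves (iii).

\emph{Singularities.} On $\Spec R[1/t]=\cM\times\C^*$ we can write $\omega/t=\Omega\wedge d\log t$, where $\Omega$ is a form on $\cM$. Because $\omega$ generates the canonical module, the divisor of $\Omega$ on $Z$ is $-B$.

By Proposition \ref{prop:vol} and the irreducibility of $X$, the first $N-1$ rows together with $t$ give a birational map $X\dashrightarrow H'\times\C$. In these coordinates, the residue of $[C]$ on $X$ is a constant multiple of $\eta\wedge dt$. Principal bundles under a torus are Zariski locally trivial, so $X$ is also birational to $\cM\times\C^*\times\bar G$. Up to a non-zero constant, we obtain
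\[
 \Omega\wedge d\log t\wedge(\text{invariant volume form of }\bar G)=\eta\wedge d\log t.
\]
The right-hand side is logarithmic. For a divisor $F$ over $Z$, its order along $F\times\C^*\times\bar G$ is $\ord_F\Omega$. Thus $\Omega$ is logarithmic, which is precisely the statement that $(Z,B)$ is log canonical.

Now let $F$ be an exceptional divisor over $Z$. Its discrepancy is $\ord_F\Omega+\ord_FB$. If the centre of $F$ lies in the Cartier divisor $B$, this is at least $-1+1=0$. Otherwise the centre meets the smooth variety $\cM$, and the discrepancy is positive. So $Z$ has canonical singularities.

\emph{Rationality.} The birational map $X\dashrightarrow H'\times\C$ is equivariant for a diagonal linear action of $T\times T$ on the target. The invariant field of such an action is generated by a basis of the lattice of invariant Laurent monomials. Hence $\C(Z)$ is purely transcendental.
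\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}
We now apply Proposition \ref{prop:fano} to the two choices of $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Gamma=\C^*/q^\Z$. Let $P_i$ and $Q_j$ be the line bundles whose sections satisfy $\phi(qx)=\theta_ix^{-m}\phi(x)$ and $\phi(qx)=\kappa_j\phi(x)$, respectively. Two such bundles of equal degree are isomorphic exactly when their constants agree modulo $q^\Z$.

The Fuchs relation says that $\Delta$ is a section of $\Lambda$. Condition (G1) gives (H1) and makes the zeros of $\Delta$ simple, and (G2) is (H2). So Proposition \ref{prop:fano} proves (ii), (iii) and the first sentence of (i).

The bundles $V_\nu$ form a holomorphic family over $X_1$. The locus where they are trivial is the complement of an analytic subset, and on this locus a global frame can locally be chosen holomorphic in $C$. Hence the bijection of Proposition \ref{prop:charts}(a) and its inverse are both holomorphic.

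Thus $\cU_\nu$ is identified with an open subset of the connected manifold $\cM$. This subset is connected and dense by Proposition \ref{prop:charts}(c). In particular, the algebraic transition maps of \S\ref{sec:lax} are birational. The charts cover $\cM$ by Lemma \ref{lem:cover}, and they overlap exactly along gauge equivalence by Proposition \ref{prop:charts}(b). This proves (i).

For (iv) we use mixed Hodge theory \cite{Del,PeS}. On a smooth variety of dimension $d$, the regular logarithmic $d$-forms inject into $H^d(\,\cdot\,,\C)$. Moreover, Deligne's bigrading $I^{p,p'}$ of cohomology is preserved by pull-backs and cup products.

Let $d=\dim X_1=2g+2N-2$. The form $\eta$ is the residue of $[C]$ on $X_1$, so it is regular there by Lemma \ref{lem:smooth}(b). The form $dz$ has type $I^{1,0}$, and $d\log f$ has type $I^{1,1}$. By Proposition \ref{prop:vol}, the pull-back of $\eta$ to a suitable open subset of a cover is a non-zero class of type $I^{d,d-g}$.

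Suppose that $\cM$ contains an open torus. A principal $\bar G$-bundle over a torus is trivial, so $X_1$ also contains an open torus. A regular logarithmic form of top degree on a torus is a multiple of the invariant form, and so it has type $I^{d,d}$. This contradicts $g\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pants}]
Write the eigenvalues of the three classes as $\theta_i$, $\kappa_j^{-1}$ and $a_s$. Let $\Gamma$ be the projective line with coordinate $w$, with $0$ and $\infty$ identified. A line bundle of degree $k\ge0$ on $\Gamma$ is determined by a gluing constant $\mu\in\C^*$. Its sections are the polynomials $p_0+\dots+p_kw^k$ with $p_k=\mu p_0$.

Take $m=1$. Give $P_i$ the constant $-\theta_i$ and $Q_j$ the constant $\kappa_j$, and put $\Delta=\prod_s(1-w/a_s)$. The hypotheses of the theorem say that $\Delta\in H^0(\Lambda)$ and that (H1) and (H2) hold.

The elements of $H$ are the matrices $C=c-w\,\Theta cK^{-1}$ with $c$ constant. For $C\in X$ we have $t=\det c$. If $c$ is invertible, then
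\[
 \det C=\det c\cdot\det\bigl(I-w\,c^{-1}\Theta cK^{-1}\bigr).
\]
So $X\setminus X_0$ consists of the invertible matrices $c$ for which $M_1=c^{-1}\Theta c$ and $M_2=K^{-1}$ have a product with eigenvalues $a_s^{-1}$.

The quotient by the left action of $T$ is the variety of such $M_1$. The right action is conjugation by the centralizer of $M_2$. Hence $\cM$ is the stated variety of triples, and Proposition \ref{prop:fano} applies.
\end{proof}

\section{Concluding remarks}\label{sec:end}
We have shown that the solutions of every regular $q$-isomonodromy system satisfying (G1) and (G2) are parametrized by the complement of an anticanonical divisor in a Fano variety. The ratios $f/t$ with $f\in R_1$ are holomorphic first integrals, common to all the flows of the system, and together they separate solutions. By Theorem \ref{thm:main}(iv), the monodromy manifold has no toric chart, and in particular no cluster chart. The obstruction is the presence of the $g$ elliptic differentials in its volume form.

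Several cases are not covered. Proposition \ref{prop:vol} uses the vanishing of cohomology provided by (H1), and this fails for repeated exponents. Irregular systems involve $q$-Stokes data and need a different model. We have also not determined the singular locus of $Z$, or whether a smooth Fano compactification exists when $g\ge2$.

\end{document}
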